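\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\veps}{\varepsilon}

\title{Robust Scheduling for Flexible Processing Networks:\\ A Short Proof via Idle Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks of flexible servers often have to be scheduled without knowledge of their arrival and service rates. Pedarsani, Walrand and Zhong proposed to do this by a stochastic gradient projection driven by queue-length changes. For fork-join networks and for networks with probabilistic routing, they proved that the allocation converges to the flow-balancing one, and that the queues are rate stable throughout the capacity region.

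We give a short, self-contained proof of these theorems. The usual descent inequality shows that, averaged over the slots in which it has work, each node runs at its nominal rate. Flow conservation then forces the idle time to be sublinear, and this yields stability and convergence together. The proof needs no lower bound on the service effort. It therefore also covers the unmodified algorithm, whose convergence those authors left open.

\medskip
\noindent\emph{Keywords:} Robust Scheduling; Fork-Join Networks; Stochastic Gradient Projection; Rate Stability

\noindent\emph{Mathematics Subject Classification:} Primary 60K25; Secondary 90B15, 62L20
\end{abstract}

\section{Introduction}\label{sec:intro}

In data centers, hospitals and production lines, servers with overlapping skills are shared among tasks that depend on one another. The rates at which work arrives and is completed are seldom known accurately, so it is useful to have \emph{robust} scheduling policies, which do without them. Pedarsani, Walrand and Zhong \cite{PWZ} introduced such a policy, which shifts capacity toward the tasks whose backlog has just grown. They showed that it learns the allocation that balances all flows, and that it is rate stable whenever any policy is. The purpose of this paper is to prove their theorems by a much shorter argument.

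A single queue shows both the difficulty and our way around it. In each time slot a job arrives with probability $\lambda$. If the queue is non-empty, a server exerting effort $p\in[0,1]$ completes a job with probability $\mu p$, where $0<\lambda\le\mu<1$. After a busy slot $n$, the policy adds $\beta^n\Delta Q$ to $p$ and clips the result to $[0,1]$. Here $\beta^n$ is a step size and $\Delta Q$ is the change in the queue length. After an idle slot, it does nothing. The policy thus learns only when there is work, and in a network the supply of work depends on what has been learned so far. In \cite{PWZ}, this circle is broken by keeping every effort above a known positive constant, and constructing a pattern of arrivals and services that makes all queues non-empty at once.

We make no attempt to produce busy slots. The standard estimate for a stochastic gradient method shows that the error $|p^n-\lambda/\mu|$ has a limit, and that its sum over the \emph{busy} slots before time $n$ is $o(n)$, however many such slots there are. A busy server therefore keeps pace with the arrivals, and only idle slots can create a backlog:
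\[
Q^n=\lambda\cdot\#\{\text{idle slots before } n\}+o(n).
\]
In an idle slot the left side is zero. Evaluating the identity at the last idle slot before $n$, we see that the number of idle slots is $o(n)$. Hence $Q^n=o(n)$, which is rate stability. Also, the error now averages to zero over \emph{all} slots, so its limit is zero.

The same reasoning works for both classes of networks studied in \cite{PWZ}:
\begin{itemize}
\item[(i)] flexible fork-join networks, where each job is a directed acyclic graph (DAG) of tasks; and
\item[(ii)] flexible queueing networks, where tasks move between queues according to a routing matrix.
\end{itemize}
We obtain Theorems 1--4 of \cite{PWZ} from two short lemmas. Four parts of the original argument are no longer needed: the construction that fills all queues, with its accompanying frequency estimates; the case analysis on the distance to the target; the couplings with i.i.d.\ service processes; and the level-crossing arguments for the queue lengths. The only limit theorems we quote are supermartingale convergence, the strong law for bounded martingale differences, and Kronecker's lemma.

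The shorter proof also gives more. The lower bound on the effort was imposed in \cite{PWZ} for the sake of the analysis, and it requires some knowledge of the unknown rates. In the remark preceding their Theorem 1, the authors conjecture that the algorithm converges without it. Our theorems include this case.

\subsection{Related Works}\label{sec:related}

The closest work is \cite{PWZ}, to which the models, the policies and the four theorems (with a positive lower bound on the effort) are due; see also \cite{PWZCDC,Pedarsani}. Our one-step descent inequality is essentially the one used there. Cooperating flexible servers with known rates were studied in \cite{AAD}. We are not aware of an earlier simplification of the proofs in \cite{PWZ}, or of a treatment of the unmodified algorithm.

Learning service rates by gradient steps is also the basis of the random access algorithms in \cite{JW,JSSW}. In \cite{JSSW}, as in \cite{PWZ}, convergence is proved first and rate stability is deduced from it. A more recent policy \cite{SYL} learns a rate vector from the observed arrivals, for loads in the interior of the capacity region.

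Updating only the busy coordinates makes the policy an asynchronous stochastic approximation \cite{Borkar}. Convergence results for such schemes usually require that every coordinate be updated with positive frequency. This is either assumed or, as in \cite{PL}, derived from irreducibility of a controlled Markov chain. Here it is a consequence of the descent inequality itself.

Our two tools are classical. The supermartingale in Lemma \ref{lem:descent} is that of Robbins and Siegmund \cite{RS}. Looking back to the last idle time is the usual way to analyze a reflected process \cite{Loynes}, and the matrix form that we use for routing comes from the theory of the reflection map \cite{HR,CM}. Our contribution is to apply the second tool \emph{before} the allocation is known to converge, so that it supplies what the first one lacks.

\subsection{Paper Organization}

Section \ref{sec:DAG} sets up the fork-join network and its policy, and states the two main theorems. Section \ref{sec:FQN} does the same for networks with routing, and Section \ref{sec:conclusion} contains closing remarks. Complete proofs are in the appendix, with the main argument in Appendix \ref{apdx:main}.

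\section{Scheduling DAGs with Flexible Servers}\label{sec:DAG}

\subsection{System Model}

There are $M$ job classes, each described by its own finite DAG. The nodes of these disjoint graphs are the task types $k=1,\dots,K$, and $m(k)$ denotes the class of node $k$. A task can start once its parent tasks in the same job are complete. There are $J$ servers. Server $j$ can work on the nodes in a set $\mathcal{T}_j$, and $\mathcal{S}_k\neq\emptyset$ is the set of servers that can work on node $k$.

Time is divided into slots $n=0,1,\dots$, and superscripts denote time. In each slot, a job of class $m$ arrives with probability $\lambda_m\in(0,1)$, independently of the past. Service times are geometric, and server $j$ serves node $k$ at rate $\mu_{kj}$. As in \cite{PWZ}, the time scale is such that $\sum_{j\in\mathcal{S}_k}\mu_{kj}<1$, and the rates factorize.

\begin{assumption}\label{asmp:factor}
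There are positive task rates $\mu_k$ and server speeds $\alpha_j$ such that $\mu_{kj}=\mu_k\alpha_j$ whenever $j\in\mathcal{S}_k$.
\end{assumption}

\subsection{Queue Dynamics with Cooperative Servers}

Add to the DAG of class $m$ a \emph{source} $0_m$, with an edge to each of its roots. Let $\mathcal{P}_k$ be the set of parents of node $k$, so that the only parent of a root is its source. Every edge $(i,k)$ carries a queue, whose length at the start of slot $n$ is $Q^n_{(i,k)}$. The initial lengths are arbitrary. Let $d^n_k\in\{0,1\}$ be the number of type-$k$ tasks completed in slot $n$, and let $d^n_{0_m}$ be the number of class-$m$ arrivals in that slot. Then
\begin{equation}\label{eq:dynamics}
\Delta Q^{n+1}_{(i,k)}:=Q^{n+1}_{(i,k)}-Q^n_{(i,k)}=d^n_i-d^n_k .
\end{equation}
Node $k$ is \emph{busy} in slot $n$ if $\min_{i\in\mathcal{P}_k}Q^n_{(i,k)}>0$, and \emph{idle} otherwise. We set $b^n_k=1$ in the first case and $b^n_k=0$ in the second. Thus ``busy'' means that a task is available, whatever effort it receives.

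Servers assigned to the same node pool their capacity on its first available task. If server $j$ gives a share $p_{kj}$ of its capacity to a busy node $k$, that task is completed with probability $\mu_kp_k$, where $p_k=\sum_{j\in\mathcal{S}_k}\alpha_jp_{kj}$. The feasible allocation vectors $p=[p_k]$ form the compact convex set
\[
\cC=\Big\{p\in\mathbb{R}^K:\ p_k=\sum_{j\in\mathcal{S}_k}\alpha_jp_{kj}\ \ \forall k,\ \text{ for some } p_{kj}\ge0 \text{ with } \sum_{k\in\mathcal{T}_j}p_{kj}\le1\ \ \forall j\Big\}.
\]
Let $\cF^n$ be the history before slot $n$. A policy chooses an $\cF^n$-measurable vector $p^n\in\cC$ for each slot, and we have
\begin{equation}\label{eq:service}
\EE[d^n_k\mid\cF^n]=b^n_k\mu_kp^n_k .
\end{equation}
The network is \emph{rate stable} if, almost surely, every queue length at time $n$ is $o(n)$.

\subsection{The Static Planning Problem}

The \emph{nominal rate} of node $k$ is $\nu_k=\lambda_{m(k)}$. The static planning problem \cite{Harrison} looks for an allocation that serves every node at least at this rate. The loads for which one exists form the \emph{capacity region}
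\begin{equation}\label{eq:capacity}
\Lambda=\{\lambda:\ \text{there is } p\in\cC \text{ with } \mu_kp_k\ge\nu_k \text{ for all } k\}.
\end{equation}
Define the flow-balancing allocation $p^*$ by $p^*_k=\nu_k/\mu_k$. If $\lambda\in\Lambda$, then $p^*\in\cC$, because the shares of any node can be scaled down.

The following fact from \cite{PWZ} shows that stability on $\Lambda$ is the most one can ask for. Our theorems do not depend on it, but Appendix \ref{apdx:prop} includes a proof for completeness.

\begin{prop}\label{prop:capacity}
If some policy makes the network rate stable, then $\lambda\in\Lambda$.
\end{prop}

\subsection{The Robust Scheduling Policy}

For each node $k$, fix a directed path $\mathcal{H}_k$ from its source to $k$, and define
\[
U^{n+1}_k=b^n_k\sum_{e\in\mathcal{H}_k}\Delta Q^{n+1}_e .
\]
For $\veps\ge0$, let $\cC_\veps=\{p\in\cC: p_k\ge\veps \text{ for all } k\}$, and write $[\,\cdot\,]_{\cC_\veps}$ for the Euclidean projection onto this set. The policy of \cite{PWZ} starts from any $p^0\in\cC$ and sets
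\begin{equation}\label{eq:update}
p^{n+1}=\big[p^n+\beta^nU^{n+1}\big]_{\cC_\veps}.
\end{equation}
Throughout, the step sizes are deterministic and satisfy
\begin{equation}\label{eq:steps}
\sum_n(\beta^n)^2<\infty,\qquad \beta^n\ge\frac{c}{n+1}\quad\text{for some } c>0 .
\end{equation}

By \eqref{eq:dynamics}, the sum along $\mathcal{H}_k$ telescopes to $d^n_{0_{m(k)}}-d^n_k$. Hence $U^{n+1}$ is bounded by a constant, and \eqref{eq:service} gives
\begin{equation}\label{eq:drift}
\EE[U^{n+1}_k\mid\cF^n]=b^n_k(\nu_k-\mu_kp^n_k)=-\mu_kb^n_k(p^n_k-p^*_k).
\end{equation}

We can now state the results for fork-join networks.

\begin{thm}\label{thm1}
Suppose that $\lambda\in\Lambda$ and $0\le\veps\le\min_kp^*_k$. Under the policy \eqref{eq:update}, $p^n\to p^*$ almost surely.
\end{thm}

\begin{thm}\label{thm2}
Under the same hypotheses, $Q^n_{(i,k)}/n\to0$ almost surely for every edge $(i,k)$.
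\end{thm}

The two theorems are proved together in Appendix \ref{apdx:main}. Lemma \ref{lem:descent} shows that each node runs at its nominal rate over its busy slots. Consequently, up to $o(n)$, a queue holds exactly the throughput that its downstream node has lost to idleness in excess of its upstream node. Lemma \ref{lem:idle} uses this to show that a node is rarely idle if its parents are rarely idle.

\begin{remark}
a) In \cite{PWZ}, the step sizes are positive, decreasing, square summable and not summable, and $1/(n\beta^n)$ has a finite limit. These conditions imply \eqref{eq:steps}. For $\veps>0$, the statements above therefore contain Theorems 1 and 2 of that paper, including loads on the boundary of $\Lambda$.

b) The choice $\veps=0$ gives the unmodified algorithm, which projects onto $\cC$ and uses no information about $\lambda$ or the task rates $\mu_k$. This is the case conjectured in \cite{PWZ}.
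\end{remark}

\section{Flexible Queueing Network}\label{sec:FQN}

\subsection{Network Model}

We keep the servers, Assumption \ref{asmp:factor} and the set $\cC$, and replace precedence constraints by random routing. Each node $k$ now has one queue, of length $Q^n_k$, and $b^n_k$ is the indicator of $Q^n_k>0$. Completions again satisfy \eqref{eq:service}. In each slot, an external task joins queue $k$ with probability $\lambda_k\in[0,1]$. A task completed at node $i$ moves to queue $k$ with probability $r_{ik}$, and leaves the network with probability $1-\sum_kr_{ik}$. Arrivals and routing decisions are independent of everything else. With $R=[r_{ik}]$, the bounded vector $\Delta Q^{n+1}=Q^{n+1}-Q^n$ therefore satisfies
\begin{equation}\label{eq:routing}
\EE\big[\Delta Q^{n+1}+(I-R^T)d^n\mid\cF^n\big]=\lambda .
\end{equation}

The network is assumed to be open, meaning that $I-R^T$ is invertible. The inverse has nonnegative entries, since it is the limit of $\sum_{l\ge0}(sR^T)^l$ as $s\uparrow1$. The nominal rates are $\nu=(I-R^T)^{-1}\lambda$. We define $\Lambda$ by \eqref{eq:capacity} and set $p^*_k=\nu_k/\mu_k$, so that again $p^*\in\cC$ for $\lambda\in\Lambda$. Proposition \ref{prop:capacity} holds for this model too.

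\subsection{Robust Scheduling Policy}

The policy is \eqref{eq:update}, with step sizes as in \eqref{eq:steps} and with\footnote{The displayed update in \cite{PWZ} has the index $\Delta Q^n$. The calculation that follows it there shows that the change during slot $n$, our $\Delta Q^{n+1}$, is meant.}
\begin{equation}\label{eq:FQNupdate}
U^{n+1}_k=b^n_k\big[(I-R^T)^{-1}\Delta Q^{n+1}\big]_k .
\end{equation}
By \eqref{eq:routing}, the vector $(I-R^T)^{-1}\Delta Q^{n+1}$ has conditional mean $\nu-\EE[d^n\mid\cF^n]$. So $U^{n+1}$ is again bounded and satisfies \eqref{eq:drift}.

\begin{thm}\label{thm3}
Suppose that $\lambda\in\Lambda$, that $0\le\veps\le\min_kp^*_k$, and that $\nu_k>0$ for all $k$. Under the policy given by \eqref{eq:update} and \eqref{eq:FQNupdate}, $p^n\to p^*$ almost surely.
\end{thm}

\begin{thm}\label{thm4}
Suppose that $\lambda\in\Lambda$ and $0\le\veps\le\min_kp^*_k$. Under the same policy, $Q^n_k/n\to0$ almost surely for every $k$.
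\end{thm}

In \cite{PWZ}, $\veps$ is positive, which forces $\nu_k>0$ for all $k$. These statements thus contain Theorems 3 and 4 of that paper. Their proof, in Appendix \ref{apdx:FQN}, changes only the bound on the idle time.

\section{Conclusion and Future Work}\label{sec:conclusion}

Convergence and rate stability of the robust policies of \cite{PWZ} both follow from one fact, namely that every node is idle for a vanishing fraction of the time. This fact can be proved before convergence is known, and without a lower bound on the service effort. Two questions lie beyond the present argument.
\begin{itemize}
\item Our estimates are qualitative. It would be useful to know how fast the queues and the idle times grow for a given sequence of step sizes.
\item The drift identity \eqref{eq:drift} relies on factorized service rates and, in Section \ref{sec:FQN}, on a known routing matrix. We have not addressed the problem, raised in \cite{PWZ}, of removing these assumptions.
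\end{itemize}

\section{Appendix}

We use three textbook facts; see \cite[Chapters 11 and 12]{Williams}.
\begin{itemize}
\item[(F1)] A nonnegative supermartingale converges almost surely to a finite limit.
\item[(F2)] If the variables $\xi^t$ are uniformly bounded and $\xi^t$ is $\cF^{t+1}$-measurable, then almost surely $\sum_{t<n}\xi^t=\sum_{t<n}\EE[\xi^t\mid\cF^t]+o(n)$.
\item[(F3)] If $\sum_tz^t/(t+1)$ converges, then $\sum_{t<n}z^t=o(n)$ (Kronecker's lemma).
\end{itemize}
Asymptotic statements below are pathwise and hold outside a null set. We write $D^n_k=\sum_{t<n}d^t_k$, for sources as well as for nodes.

\subsection{Proof of Proposition \ref{prop:capacity}}\label{apdx:prop}

Rate stability gives $D^n_k=\nu_kn+o(n)$. To see this, sum \eqref{eq:dynamics} over time and along a path from the source to $k$, and apply (F2) to the arrivals. In the routing model, apply (F2) to \eqref{eq:routing} instead. On the other hand, \eqref{eq:service} and (F2) give $D^n_k\le\mu_k\sum_{t<n}p^t_k+o(n)$. So any limit point $p\in\cC$ of the averages $\frac1n\sum_{t<n}p^t$ satisfies $\mu_kp_k\ge\nu_k$ for all $k$. \qed

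\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{apdx:main}

Define the allocation error, and the throughput lost to idleness, by
\[
x^n=p^n-p^*,\qquad Y^n_k=\nu_k\sum_{t<n}(1-b^t_k).
\]

\begin{lem}\label{lem:descent}
Almost surely, $\|x^n\|$ converges, and for every node $k$,
\begin{gather}
\sum_{t<n}b^t_k|x^t_k|=o(n),\label{eq:busy}\\
D^n_k=\nu_kn-Y^n_k+o(n).\label{eq:departures}
\end{gather}
\end{lem}

\begin{proof}
Let $g^n=\sum_k\mu_kb^n_k(x^n_k)^2$, and let $B$ be a constant bounding $\|U^{n+1}\|^2$. The projection is non-expansive and fixes $p^*\in\cC_\veps$, so $\|x^{n+1}\|\le\|x^n+\beta^nU^{n+1}\|$. Squaring and using \eqref{eq:drift}, we get
\[
\EE\big[\|x^{n+1}\|^2\mid\cF^n\big]\le\|x^n\|^2-2\beta^ng^n+B(\beta^n)^2 .
\]
Therefore
\[
W^n=\|x^n\|^2+2\sum_{t<n}\beta^tg^t+B\sum_{t\ge n}(\beta^t)^2
\]
is a nonnegative supermartingale, and it converges by (F1). Its middle term is nondecreasing and at most $W^n$, and its last term tends to zero. Hence $\sum_t\beta^tg^t<\infty$, and $\|x^n\|$ converges.

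Since $\beta^t\ge c/(t+1)$, (F3) gives $\sum_{t<n}g^t=o(n)$, and \eqref{eq:busy} follows by the Cauchy--Schwarz inequality. Finally, \eqref{eq:service} reads $\EE[d^t_k\mid\cF^t]=\nu_kb^t_k+\mu_kb^t_kx^t_k$. Summing over $t<n$ and using (F2) and \eqref{eq:busy} gives \eqref{eq:departures}.
\end{proof}

At a source $0_m$, set $\nu_{0_m}=\lambda_m$ and $Y^n_{0_m}=0$. Then \eqref{eq:departures} holds there too, by (F2). The two ends of an edge have the same nominal rate, so summing \eqref{eq:dynamics} over time yields
\begin{equation}\label{eq:queue}
Q^n_{(i,k)}=Q^0_{(i,k)}+D^n_i-D^n_k=Y^n_k-Y^n_i+o(n).
\end{equation}

\begin{lem}\label{lem:idle}
Almost surely, $Y^n_k=o(n)$ for every node $k$.
\end{lem}

\begin{proof}
The claim is trivial at the sources. By induction along the DAG, we may assume it for all parents of $k$. Then \eqref{eq:queue} gives
\[
\min_{i\in\mathcal{P}_k}Q^n_{(i,k)}=Y^n_k+\eta^n,\qquad\text{where } \eta^n=o(n).
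\]
If $k$ has no idle slot before $n$, then $Y^n_k=0$. Otherwise, let $\tau<n$ be the last one. The minimum is zero at time $\tau$, so $Y^n_k=Y^\tau_k+\nu_k=\nu_k-\eta^\tau$. In both cases, $Y^n_k\le\nu_k+\max_{t<n}|\eta^t|=o(n)$.
\end{proof}

Theorem \ref{thm2} is immediate from \eqref{eq:queue} and Lemma \ref{lem:idle}. For Theorem \ref{thm1}, note that $|x^t_k|\le\operatorname{diam}\cC$, and that node $k$ has $Y^n_k/\nu_k$ idle slots before $n$. Thus
\begin{equation}\label{eq:average}
\sum_{t<n}|x^t_k|\le\sum_{t<n}b^t_k|x^t_k|+\frac{Y^n_k}{\nu_k}\operatorname{diam}\cC=o(n),
\end{equation}
by \eqref{eq:busy} and Lemma \ref{lem:idle}. So the averages $\frac1n\sum_{t<n}\|x^t\|$ tend to zero. Since $\|x^n\|$ converges, its limit is zero. \qed

\subsection{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{apdx:FQN}

Define $x^n$ and $Y^n$ as before. Lemma \ref{lem:descent} still holds, because its proof used the network only through \eqref{eq:service}, \eqref{eq:drift} and the boundedness of $U^{n+1}$. Applying (F2) to \eqref{eq:routing}, and then using \eqref{eq:departures}, we obtain
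\begin{equation}\label{eq:FQNqueue}
Q^n=(I-R^T)(n\nu-D^n)+o(n)=(I-R^T)Y^n+\eta^n,\qquad\text{where } \|\eta^n\|=o(n).
\end{equation}
Put $\delta^n=\|\nu\|+\max_{t<n}\|\eta^t\|$, which is $o(n)$. If $\tau$ is the last idle slot of node $k$ before $n$, then $Q^\tau_k=0$. Since $R$ is nonnegative and $Y$ is nondecreasing,
\[
Y^n_k=Y^\tau_k+\nu_k=(R^TY^\tau)_k-\eta^\tau_k+\nu_k\le(R^TY^n)_k+\delta^n .
\]
The resulting inequality also holds if there is no such slot, because then $Y^n_k=0$. Thus $(I-R^T)Y^n\le\delta^n\mathbf{1}$ componentwise. Multiplying by the nonnegative matrix $(I-R^T)^{-1}$ gives $Y^n=o(n)$.

Theorem \ref{thm4} now follows from \eqref{eq:FQNqueue}. If every $\nu_k$ is positive, then \eqref{eq:average} holds as well, and the convergent sequence $\|x^n\|$ again has limit zero. This proves Theorem \ref{thm3}. \qed

\end{document}
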